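\documentclass[amsmath,amssymb,pra,onecolumn,notitlepage]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Vortex necklaces and vortex belts in trapped spinor Bose-Einstein condensates with high-order spin-orbital-angular-momentum coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a trapped two-component Bose-Einstein condensate coupled by Laguerre-Gaussian beams of large orbital angular momentum $m$. Simulations have shown a necklace of vortices separating a stripe core from a single-momentum shell, and its radius has so far been described by an approximate model. Starting from the full Gross-Pitaevskii functional, with no ansatz for the wave function, we prove that this domain wall forms when $m$ is large and the vortex cores are small. We find its energy and a closed relation between its radius and the Raman coupling. The relation is asymptotically exact, prefactor included, when the wall lies near the edge of the cloud or near the bright ring of the beams. In the bulk it locates the wall to a doubly logarithmic number of vortex spacings. Near the bright ring the necklace broadens into a belt whose profile is given by elliptic integrals. We also obtain the critical coupling and show that one parameter decides whether the vortices enter all at once or gradually, through incomplete necklaces.
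\end{abstract}

\maketitle

\section{Introduction}

Raman transitions tie the spin of an ultracold atom to its motion and so provide a tunable spin-orbit coupling in Bose-Einstein condensates \cite{Lin}. With Laguerre-Gaussian (LG) beams the transferred quantity is orbital angular momentum (OAM). This spin-orbital-angular-momentum coupling (SOAMC) has been realized experimentally \cite{Chen18,Zhang19}. Theory predicts angular stripes, polarized states and vortex molecules in harmonic traps \cite{Qu,Chiu,Duan}, and a related set of phases in rings \cite{Sun,Bidasyuk}.

Most work on harmonic traps concerns beams with OAM $m=1$ or $2$. Prykhodko and Zadorozhna \cite{PZ} studied $m=5$ and found numerically a ring of $2m$ vortices, which they interpreted as a domain wall between a stripe core and a single-momentum shell. To estimate its radius $R$, they treated the cloud as a set of independent rings, used a two-mode trial function on each ring, and assigned to the wall the core energy $\pi m(2-\ln2)\rho(R)$, where $\rho$ is the density. For strong interactions their result reduces to
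\begin{equation}\label{eq:PZ}
\Omega f(R)=\frac{m^2}{R^2}-(2-\ln 2)\frac{m\rho'(R)}{R\rho(R)},
\end{equation}
where $\Omega f(r)$ is the local Raman coupling. To our knowledge this is the only analytical description of the wall. Its error is not controlled, and Ref.~\cite{PZ} leaves open the dependence on $m$ and the finite thickness of the wall.

In this work we analyze the same model in the high-OAM limit. We keep the idea of Ref.~\cite{PZ} of balancing ring energies against a wall tension, but derive both from matching upper and lower bounds on the Gross-Pitaevskii energy. Equation~(\ref{eq:PZ}) is replaced by
\begin{equation}\label{eq:law}
\Omega=\Omega_*(R)\equiv\frac{\pi^2}{8f(R)}\left[\frac mR-\frac{\rho_\TF'(R)}{2\rho_\TF(R)}\ln\frac{R}{m\xi(R)}\right]^2,
\end{equation}
where $\rho_\TF$ is the Thomas-Fermi density and $\xi$ the spin healing length. We also determine the radial profile of the wall, the critical coupling and the character of the transition.

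Several ingredients are known. A single ring reduces to the commensurate-incommensurate model \cite{FvdM,PT}, whose relation to Raman-coupled condensates is discussed in Refs.~\cite{Kasper,Qiu}. Kinks of the relative phase that end on vortices were described in Ref.~\cite{Son}. From Ginzburg-Landau theory we take the energy splitting of Ref.~\cite{LM}, the vortex-ball bound \cite{Sandier,Jerrard,SS} and averaging over grids \cite{ABO}.

\section{Model}

We consider the two-dimensional condensate of Ref.~\cite{PZ} with blue-detuned beams, $\Omega>0$. In oscillator units its energy is
\begin{equation}\label{eq:GP}
E=\int d\mathbf r\left[\frac{|\nabla\Psi|^2}{2}+\frac{r^2|\Psi|^2}{2}+\frac{\Omega f}{2}\left|\Psi_ae^{im\varphi}+\Psi_be^{-im\varphi}\right|^2+\frac g2\left(|\Psi_a|^4+|\Psi_b|^4\right)+g_{ab}|\Psi_a|^2|\Psi_b|^2\right],
\end{equation}
with $g>g_{ab}>0$ and $f(r)=e^m(r/r_0)^{2m}e^{-mr^2/r_0^2}$. A ground state is any global minimizer at fixed atom number $N$.

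Let $E_0$, $\mu$ and $\rho(r)$ be the energy, chemical potential and total density of the ground state at $\Omega=0$. The density decreases with $r$ and obeys
$-\frac12\nabla^2\sqrt\rho+(r^2/2+\bar g\rho)\sqrt\rho=\mu\sqrt\rho$, where $\bar g=(g+g_{ab})/2$. Put $R_\TF=\sqrt{2\mu}$, $\rho_\TF=(\mu-r^2/2)_+/\bar g$ and $\xi=[2(g-g_{ab})\rho]^{-1/2}$. It is known \cite{IM,GP} that for large $\mu$
\begin{equation}\label{eq:TF}
\left|\sqrt\rho-\sqrt{\rho_\TF}\right|\le C\mu^{1/6}\bar g^{-1/2}\exp\left[-c\mu^{2/3}\left(r^2/R_\TF^2-1\right)_+\right].
\end{equation}
Here and below $c$ and $C$ are positive constants independent of $m$. All results refer to the limit
\begin{equation}\label{eq:limit}
m\to\infty,\qquad m^3\le\mu\le e^{\sqrt m},\qquad R_\TF\le r_0,\qquad g_{ab}/g\ \text{fixed}.
\end{equation}
Thus the cores are much smaller than the vortex spacing, and the cloud lies inside the bright ring.

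To a reference radius $R<R_\TF$ we attach the parameters
\begin{equation}\label{eq:par}
L=\ln\frac{R}{m\xi(R)},\quad \kappa=1+\frac1m-\frac{R^2}{r_0^2},\quad d=\kappa m\frac{R_\TF^2-R^2}{R^2},\quad \nu_R=1+\frac{\kappa L}{d},\quad T=\frac{\nu_R}{\kappa},
\end{equation}
and we always assume $R\ge cR_\TF$, $d\ge1$ and $m\kappa^2\to\infty$. In the coordinate $x=2m\kappa\ln(r/R)$, the quantity $r^2f$ grows locally as $e^x$ and the density falls as $1-x/d$. So $\kappa$ measures the steepness of the beam profile, and $d$ the depth of the wall below the surface. The term $\nu_R-1$ describes the outward force exerted on a vortex by the density gradient. Moving the wall by one unit of $x$ costs an energy of order $m\rho(R)T$. Equation~(\ref{eq:law}) reads $\Omega_*=\pi^2m^2\nu_R^2/[8R^2f(R)]$.

We write $\Psi=\sqrt{\rho/2}\,(a,-b)$ and use the coordinates $s=2m\ln(r/R)$ and $t=2m\varphi$. Integration by parts and the equation for $\rho$ give the exact identity \cite{LM}
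\begin{gather}
E=E_0+\pi m\int\rho\,\av{\varepsilon}\,ds,\label{eq:split}\\
\varepsilon=|\nabla a|^2+|\nabla b|^2+\frac\Lambda2|ae^{it}-b|^2+\Gamma\,\frac{g(X_a^2+X_b^2)+2g_{ab}X_aX_b}{g-g_{ab}}.\label{eq:eps}
\end{gather}
The brackets denote the average over $0\le t<4\pi m$, gradients now refer to $(s,t)$, and
\[
X_a=|a|^2-1,\qquad X_b=|b|^2-1,\qquad \Lambda=\frac{\Omega fr^2}{2m^2},\qquad \Gamma=\left(\frac{r}{4m\xi}\right)^2 .
\]
The last term of Eq.~(\ref{eq:eps}) lies between $\Gamma(X_a^2+X_b^2)$ and $C\Gamma(X_a^2+X_b^2)$.

Let $2mn(r)$ be the winding number of $\Psi_b/\Psi_a$ on the circle of radius $r$. It counts the enclosed vortices, with $n=0$ in the stripe core and $n=1$ in the single-momentum phase. We call a circle regular if $|a|,|b|\ge1/2$ on it. The other circles will turn out to be negligible, and on them we set $n=1$.

\section{Quantum phases}

We first recall the phases of one ring. For $a=b^*=e^{i(u-t)/2}$ with $u=u(t)$, the energy density is $\frac12(u'-1)^2+\Lambda(1-\cos u)$, and $u$ has mean slope $q=1-n$. The minimizer at given $q>0$ is the soliton lattice \cite{FvdM,PT}
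\[
u'=p(u)=\sqrt{2h+2\Lambda(1-\cos u)} .
\]
The slope $q$ is the harmonic mean of $p$ over $u$. Let $\nu$ be its arithmetic mean. With $k^2=2\Lambda/(h+2\Lambda)$ and the complete elliptic integrals $\eK$ and $\eE$,
\begin{equation}\label{eq:ell}
q=\frac{\pi\sqrt\Lambda}{k\eK(k)},\qquad \nu=\frac{4\sqrt\Lambda\,\eE(k)}{\pi k}.
\end{equation}
These equations define $\nu(\Lambda,q)$. We set $\nu(\Lambda,0)=4\sqrt\Lambda/\pi$, and reverse the signs of $p$ and $\nu$ for $q<0$. Since $\partial h/\partial\nu=q$ at fixed $\Lambda$, the mean energy of the lattice is
\begin{equation}\label{eq:W}
W(\Lambda,n)=\frac12-h+(\nu-1)q=\frac12+\int_0^{1-n}\left[\nu(\Lambda,q')-1\right]dq' .
\end{equation}
The function $\nu$ increases strictly with $q$, because both increase with $h$. For $q>0$ it increases strictly with $\Lambda$, because $\nu=4q\eK\eE/\pi^2$ and $\eK\eE$ increases with $k$. From $2\sqrt\Lambda|\sin(u/2)|\le p\le\min p+2\sqrt\Lambda|\sin(u/2)|$ we get
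\begin{equation}\label{eq:nub}
\max\{q,\,4\sqrt\Lambda/\pi\}\le\nu(\Lambda,q)\le q+4\sqrt\Lambda/\pi\qquad(q\ge0).
\end{equation}

We now state the results for the trapped condensate. They hold for every ground state in the limit (\ref{eq:limit}). The first establishes the mixed phase. We denote the unit step by $\Theta$.

\begin{theorem}\label{th:1}
Let $\Omega=\Omega_*(R)$ and $d\to\infty$. Then
\begin{equation}\label{eq:energy}
E=E_0+\pi m^2\int_R^\infty\rho\,\frac{dr}{r}+\pi m\rho(R)\left[L+O(T+\ln L)\right].
\end{equation}
For each $\eta>0$, the radii $r\ge R/2$ with $\rho(r)\ge\rho(R)/2$ and $|n(r)-\Theta(r-R)|>\eta$ have total length at most $C_\eta(T+\ln L)R/m$.

If $R/R_\TF<1$ is fixed, then $T=O(1)$ and the vortices are spread uniformly in angle. Namely, there is an annulus of width $o(R)$ around $r=R$ in which any sector of opening $\phi$ has winding $-m\phi/2\pi+o(m)$ in $\Psi_a$ and $m\phi/2\pi+o(m)$ in $\Psi_b$, provided its sides avoid a set of angles of measure $o(1)$.
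\end{theorem}

For a wall in the bulk, the wall energy is therefore $\pi m\rho(R)\ln(R/m\xi)$ to leading order. It comes from the flow around the vortices and dominates the core energy used in Ref.~\cite{PZ}. The radius is fixed to $O(\ln\ln\mu)$ vortex spacings. When $T\gg\ln L$ we can resolve the wall itself. Convergence of $n$ will mean convergence in measure on bounded intervals of the rescaled coordinate, inside the cloud.

\begin{theorem}\label{th:2}
Let $\Omega=\Omega_*(R)$, $d\to\infty$, $T/\ln L\to\infty$ and $1/\nu_R\to\beta\in[0,1]$. Then $n\to1$ for $x>0$, while for $x<0$
\begin{equation}\label{eq:profile}
n\to\left[1-\frac{\pi^2}{4\beta\,\eK(k)\eE(k)}\right]_+,\qquad\text{where}\quad\frac{k}{\eE(k)}=e^{x/2}.
\end{equation}
For $\beta=0$ the limit in Eq.~(\ref{eq:profile}) is zero.
\end{theorem}

A constant factor in $\Omega$ shifts $x$ by a constant. Theorem~\ref{th:2} thus shows that Eq.~(\ref{eq:law}), with its prefactor, gives the outer radius of the wall. In this regime Eq.~(\ref{eq:PZ}) tends to $\Omega f=m^2/R^2$, so it underestimates the coupling by the factor $\pi^2\nu_R^2/8$. This factor is at least $1.23$ and is unbounded.

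The condition $T\gg\ln L$ is met in two situations. If $R_\TF/r_0<1$ is fixed, it holds for $d\ll L/\ln L$. Then $\beta=0$ and the wall is a sharp necklace. It also holds near the bright ring, where $\kappa\ln L\to0$. There $\beta$ can be positive, and the vortices then fill a belt whose width, of order $R/m\kappa$, is much larger than the necklace spacing. The belt is very asymmetric. For $\beta=1$ it has an inner tail $n\simeq\Lambda^2/2$, whereas the outer half of the vortices lies in a range over which $\Lambda$ changes by about $0.5\%$. For $\beta=1/2$ that range contains all the vortices, so the density gradient quickly compresses the belt into a ring.

The vortices first appear near the edge of the cloud. To describe this transition we use the values of $\kappa$ and $L$ at $d=1$. To sufficient accuracy they are $\kappa=1-R_\TF^2/r_0^2$ and $L=\ln(\mu\kappa^{-1/2}m^{-3/2})$. We define
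\[
\ell=\kappa L,\qquad z=2m\kappa\ln\frac{R_\TF}{r},\qquad \Omega_0=\frac{\pi^2m^2}{8R_\TF^2f(R_\TF)} .
\]

\begin{theorem}\label{th:3}
(i) Let $\ell\to\infty$. Let $\zeta_0\approx1.793$ be the positive root of $e^\zeta=1+\zeta+\zeta^2$, and put
\begin{equation}\label{eq:crit}
\Omega_{\rm cr}=\frac{e^{2\zeta_0}}{4\zeta_0^2}\,\ell^2\Omega_0\approx3.463\,\frac{m^2\kappa^2L^2}{R_\TF^2f(R_\TF)} .
\end{equation}
For fixed $\Omega/\Omega_{\rm cr}<1$ we have $n\to0$. For fixed $\Omega/\Omega_{\rm cr}>1$ we have $n\to\Theta(z_*-z)$, where $z_*>2\zeta_0$ is the larger root of $\Omega=\Omega_0\ell^2e^z/z^2$. At $\Omega_{\rm cr}$ the slope of the limiting energy drops to $(1+\zeta_0)e^{-\zeta_0}\approx0.465$ of its value.

(ii) Let $\ell$ tend to a finite limit, also denoted $\ell$, and fix $\Omega/\Omega_0$. For all but countably many $y\in(0,1)$ the function
\begin{equation}\label{eq:V}
V_y(z)=\ell z-\int_0^z z'\left[\nu\!\left(\frac{\pi^2\Omega}{16\Omega_0}e^{-z'},1-y\right)-1\right]dz'
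\end{equation}
has a unique minimizer $z_y\ge0$, and $n(z)$ converges to the measure of $\{y:z_y>z\}$. In this limiting profile, the fraction of the $2m$ vortices inside the cloud grows continuously from $0$ to $1$ over a range $\Omega_1<\Omega<\Omega_2$. Here $\Omega_1>0$ if and only if $\ell>0$, and
\begin{equation}\label{eq:O2}
\Omega_2=\Omega_0\left[\inf_{\zeta>0}\frac{\zeta(\ell+\zeta)}{2\left[1-(1+\zeta)e^{-\zeta}\right]}\right]^2 .
\end{equation}
\end{theorem}

Case (i) includes every fixed ratio $R_\TF/r_0<1$. The limiting transition is then of first order, and a complete necklace appears at the distance $\zeta_0R_\TF/m\kappa$ from the edge. The equation for $z_*$ is again Eq.~(\ref{eq:law}). In case (ii) the ground state passes through incomplete necklaces. These statements do not conflict with the continuous transition found in Ref.~\cite{PZ} at $m=5$, which lies outside the limit (\ref{eq:limit}).

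\section{Analysis of the domain wall}

We prove the three theorems together. Let $\Omega=A\Omega_*(R)$, so that $4\sqrt{\Lambda(0)}/\pi=\sqrt A\,\nu_R$, where the argument of $\Lambda$ is $s$. For an \emph{interior} wall we take $A=1$ and $d\to\infty$. For an \emph{edge} wall we take $d=1$ and $c\le A\le C$. Passing to subsequences, we may assume that $A$ converges, that $1/\nu_R\to\beta$, and that $T$ either stays bounded or diverges. We write $\rho_R=\rho(R)$ and denote by $\mathcal R$ any remainder bounded by $\rho_R[C\ln L+o(T)]$.

We work on the interval $I=(s_-,s_+)$, where $s_-$ corresponds to $r=R/2$ and $s_+$ to $\rho_\TF=\rho_\TF(R)/L$. Since $d\ge1$, we have $\rho_\TF(R)\ge c\mu/\bar gm$. Equations~(\ref{eq:TF}) and (\ref{eq:limit}) then give
\begin{equation}\label{eq:sizes}
\rho/\rho_\TF=1+O(\mu^{-1/7})\quad\text{and}\quad\sqrt\Gamma\ge m\mu^{1/7}\quad\text{on }I,\qquad c\ln\mu\le L\le C\ln\mu\le C\sqrt m .
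\end{equation}
On $I$ the function $\rho_\TF$ is concave in $s$. Its slope is $-\rho_\TF(R)\kappa/d$ at $s=0$ and is comparable to this value throughout. The function $\ln\Lambda$ is concave and increasing, and $\Lambda=\Lambda(0)e^{x+o(1)}$ for bounded $x=\kappa s$, because $m\kappa^2\to\infty$. In particular,
\begin{equation}\label{eq:left}
\Lambda\le\Lambda(0)e^x,\qquad\rho\le C\rho_R(1+|x|)\qquad\text{for }x<0 .
\end{equation}

Put $\hat\Lambda=\min\{\Lambda,L^4\}$. This cutoff is inactive for bounded $x$, since $\nu_R\le CL$. For a step function $n$ with values in $[0,1]$, extended by $1$ beyond $s_+$, define
\begin{equation}\label{eq:F}
F[n]=\int_I\rho\,W(\hat\Lambda,n)\,ds+\frac12\int_{s_+}^\infty\rho\,ds+L\int_{(s_-,s_+]}\rho\,|dn| .
\end{equation}
The last term is the energy of the vortices needed to change the winding. As is usual for functionals containing a total variation, we decompose $n$ into level sets. With $\gamma_y(s)=\nu(\hat\Lambda,1-y)-1$, Eq.~(\ref{eq:W}) gives
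\[
F[n]=F_0+\int_0^1G_y(\{n>y\})\,dy,\qquad G_y(S)=L\sum_{s\in\partial S,\ s>s_-}\rho(s)-\int_{S\cap I}\rho\gamma_y\,ds ,
\]
where $F_0$ is the sum of the first two terms of Eq.~(\ref{eq:F}) at $n=0$. For a half-line $S=(s,\infty)$, $G_y$ becomes the potential of one vortex with label $y$:
\begin{equation}\label{eq:U}
U_y(s)=L\rho(s)-\int_s^{s_+}\rho\gamma_y\,ds',\qquad F_*\equiv F_0+\int_0^1\min_sU_y\,dy .
\end{equation}
We shall show that each vortex sits at the minimum of its own potential.

\emph{Properties of the potential.} Equations~(\ref{eq:nub}) and (\ref{eq:left}) give $\int_{s_-}^0\rho(\gamma_y+y)\,ds\le C\rho_RT$, with a nonnegative integrand. For $s>0$ we have $\gamma_y\ge0$ for an interior wall. For an edge wall $\gamma_y\ge-1$ and $s_+\le C/\kappa$. Hence
\begin{equation}\label{eq:crude}
U_y(0)+\int_I\rho\,(\gamma_y)_+\,ds\le C\rho_R(L+T).
\end{equation}
The potential is also confining:
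\begin{equation}\label{eq:conf}
U_y(s)-U_y(0)\ge\rho_RT\,(cy|x|-C).
\end{equation}
For $s<0$ this follows from the same integral bound together with $L[\rho(s)-\rho_R]\ge\rho_R[c(\nu_R-1)|s|-1]$. For $s>0$ we have $L[\rho_R-\rho(s)]\le C\rho_R(\nu_Rs+1)$, which suffices for an edge wall. For an interior wall, concavity gives $\int_0^s\rho\,ds'\ge\rho_Rs/3$, and $\gamma_y$ exceeds any prescribed multiple of $\nu_R$ once $x$ exceeds a constant. The integral in Eq.~(\ref{eq:U}) then dominates.

Finally, since $\nu(\lambda^2\Lambda,\lambda q)=\lambda\nu(\Lambda,q)$, the function $[U_y(x/\kappa)-U_y(0)]/\rho_RT$ converges locally uniformly to a function $v_y(x)$ with
\begin{equation}\label{eq:v}
v_y'(x)=w(x)\left[\nu\!\left(\tfrac{\pi^2}{16}Ae^x,\beta(1-y)\right)-\beta\right]-(1-\beta).
\end{equation}
Here $w=1$ for an interior wall, and $w=1-x$ with $x\le1$ for an edge wall. By Eq.~(\ref{eq:conf}) the minima converge too, and they lie in $[-C,0]$. If $\beta>0$, then $v_y'$ decreases strictly with $y$. So for $y<y'$ no minimizer of $v_y$ lies to the right of a minimizer of $v_{y'}$. The minimizer $x_y$ is therefore unique for all but countably many $y$. If $\beta=0$, then $v_y$ does not depend on $y$.

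\emph{Energy bounds.} Let $\tilde n$ be the ground-state winding $n$ truncated to $[0,1]$. Put $\Delta=\min\{1,|n-\tilde n|\}$ on regular circles and $\Delta=1$ on the others. Take a grid $s_j=\tau+j\delta$ with $\delta\simeq L^{-4}$, and let $n^\tau=\tilde n(s_j)$ on $[s_j,s_{j+1})$. An overline denotes the average over $\tau\in(0,\delta)$. In the appendices we prove
\begin{equation}\label{eq:bounds}
\overline{F[n^\tau]}+c\int_I\rho\,(1+\hat\Lambda^{1/2})\Delta^2\,ds-\mathcal R\ \le\ \frac{E-E_0}{\pi m}\ \le\ F_*+\mathcal R .
\end{equation}

To compare the two sides, let $S=\{n^\tau>y\}$. The function $\gamma_y$ is nondecreasing in $s$. Let $s_0$ be the point where it changes sign, or $s_+$ if it stays negative. Let $\hat s=\inf(S\cap[s_0,\infty))$, and let $D$ be the symmetric difference of $S$ and $(\hat s,\infty)$. By construction,
\[
-\int_{S\cap I}\rho\gamma_y\,ds=-\int_{\hat s}^{s_+}\rho\gamma_y\,ds+\int_D\rho|\gamma_y|\,ds .
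\]
If $S$ has a boundary point in $(s_-,\hat s]$, that point costs at least $L\rho(\hat s)$. Otherwise $D$ contains $(s_-,s_0)$. On $R/2<r<3R/4$ the coupling $\Lambda$ is exponentially small in $m$, so $\gamma_y\le-y/2$ there for $y\ge y_0=CL/m$. In this second case $\int_D\rho|\gamma_y|\,ds\ge cym\rho(\hat s)\ge2L\rho(\hat s)$. In both cases, for $y\ge y_0$,
\[
G_y(S)-\min U_y\ \ge\ \mathcal D_y\equiv U_y(\hat s)-\min U_y+\frac12\int_D\rho|\gamma_y|\,ds\ \ge\ 0 .
\]
For $y<y_0$, Eq.~(\ref{eq:crude}) gives $G_y(S)-\min U_y\ge-C\rho_R(L+T)$. As $L^2\le Cm$, these levels contribute only a remainder $\mathcal R$. Equation~(\ref{eq:bounds}) now yields
\begin{equation}\label{eq:main}
\left|\frac{E-E_0}{\pi m}-F_*\right|+\int_{y_0}^1\overline{\mathcal D_y}\,dy+\int_I\rho\,(1+\hat\Lambda^{1/2})\Delta^2\,ds\le\mathcal R .
\end{equation}
The last term shows that irregular circles, and the difference between $n$ and $\tilde n$, are negligible at the accuracy of each theorem. After averaging over $\tau$, replacing $n^\tau$ by $\tilde n$ changes the lengths estimated below by $O(\delta)$.

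\emph{Proof of Theorem~\ref{th:1}.} By Eq.~(\ref{eq:conf}), $F_*=F[\Theta(s)]+O(\rho_RT)$. The region $s<0$ contributes $O(\rho_RT)$ to $F[\Theta(s)]$, because $0\le W(\Lambda,0)\le4\sqrt\Lambda/\pi$. This gives Eq.~(\ref{eq:energy}).

Let $y\ge\eta/4$. Equation~(\ref{eq:conf}) gives $|\hat s|\le C_\eta(T+\mathcal D_y/\rho_R)$. Moreover $|\gamma_y|\ge y/2$ outside the interval $-C_\eta(1+\ln\nu_R)\le x\le C$, whose length in $s$ is at most $C_\eta T$. So, where $\rho\ge\rho_R/2$, the set $S$ differs from $(0,\infty)$ by a length of at most $C_\eta(T+\mathcal D_y/\rho_R)$. Integrating over $y$ and using Eq.~(\ref{eq:main}) proves the second statement.

For fixed $R/R_\TF<1$ we have $\kappa\ge c$ and $\nu_R\to1$, so $T=O(1)$. By Eqs.~(\ref{eq:energy}) and (\ref{eq:outer}), $\int\rho\,|\av\varepsilon-\Theta(s)/2|\,ds\le C\rho_RL$. Since $L\ll m^{3/4}$, the range $|s|\le m^{3/4}$ contains an inner circle with $\av\varepsilon\to0$, and an outer circle with $\av\varepsilon\to1/2$ and $n\to1$. On both circles $|a|,|b|\to1$ uniformly, because a fixed deviation costs an energy of order $\sqrt\Gamma\gg m$ (Appendix~\ref{app:ring}). Let $\theta_a,\theta_b$ be the phases of $a,b$. Then $\av{\theta_a'^2+\theta_b'^2}\to0$ on the inner circle, and on the outer one
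\[
\av{(\theta_a'+\tfrac12)^2+(\theta_b'-\tfrac12)^2}=\av{\theta_a'^2+\theta_b'^2}-n+\tfrac12\to0 .
\]
All but a fraction $O(m^{-1/4})$ of the radial segments between the circles have $\int\varepsilon\,ds\le m$. On them $|a|,|b|\ge1/2$, and by the Cauchy-Schwarz inequality the phases change by $O(m^{7/8})$. Adding the four sides of a sector completes the proof.

\emph{Proof of Theorem~\ref{th:2}.} If $T/\ln L\to\infty$, then $\mathcal R=o(\rho_RT)$. Hence $\mathcal D_y/\rho_RT\to0$ in measure with respect to $(y,\tau)$. Whenever $x_y$ is unique, Eqs.~(\ref{eq:conf}) and (\ref{eq:v}) force $\kappa\hat s\to x_y$. The weight $\rho|\gamma_y|/\rho_R\nu_R$ has a limit that vanishes only at isolated points, so the length of $D$ in any bounded interval of $x$ tends to zero. Integrating over $y$, we find that $n(x)$ converges to the measure of $\{y:x_y<x\}$.

For an interior wall, $v_y'=\nu(\pi^2e^x/16,\beta(1-y))-1$ increases strictly with $x$. Thus $x_y<x$ exactly when $v_y'(x)>0$. This always holds for $x>0$. For $x<0$, Eq.~(\ref{eq:ell}) with $\nu=1$ gives $k/\eE=e^{x/2}$ and turns the condition into $\beta(1-y)>\pi^2/4\eK\eE$. This is Eq.~(\ref{eq:profile}).

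\emph{Proof of Theorem~\ref{th:3}.} For an edge wall $T\ge L$, so the convergence argument just given applies. Up to vanishing corrections, $z=1-x$, $\nu_R=1+\ell$ and $\Omega/\Omega_0=eA\nu_R^2$.

In case (i), $\beta=0$. With $\sigma^2=\Omega/\ell^2\Omega_0$ we have $F_0/\rho_RT\to\int_0^\infty\sigma ze^{-z/2}dz=4\sigma$. Equations~(\ref{eq:v}) and (\ref{eq:main}) then give
\[
\frac{E-E_0}{\pi m\rho_RT}\to\min_{z\ge0}\left[z+\sigma(4+2z)e^{-z/2}\right].
\]
The only possible minimizers are $z=0$ and the larger root of $\sigma ze^{-z/2}=1$. Put $z=2\zeta$. The second one is lower exactly when $2\sigma>\min_\zeta\zeta/[1-(1+\zeta)e^{-\zeta}]$. This minimum is attained at $\zeta_0$ and equals $e^{\zeta_0}/\zeta_0$, which gives Eq.~(\ref{eq:crit}). At this point the derivative with respect to $\sigma$ jumps from $4$ to $4(1+\zeta_0)e^{-\zeta_0}$.

In case (ii), $v_y(1-z)-v_y(1)=\beta V_y(z)$, which gives the limiting profile. Let $\Phi_y(\Omega)$ be the supremum over $z$ of the integral in Eq.~(\ref{eq:V}) divided by $z$. Then $z_y>0$ if $\Phi_y>\ell$, and $z_y=0$ if $\Phi_y<\ell$. The function $\Phi_y$ is continuous and runs from $0$ to $\infty$ as $\Omega$ does. Where it is positive, it increases strictly with $\Omega$ and decreases strictly with $y$. For $\ell>0$, the coupling at which level $y$ enters is therefore a positive, continuous and strictly increasing function of $y\in[0,1]$. For $\ell=0$ this coupling solves $\nu(\pi^2\Omega/16\Omega_0,1-y)=1$ and increases continuously from $0$ to $\Omega_0$. At $y=1$ we have $\nu=\sqrt{\Omega/\Omega_0}\,e^{-z'/2}$, and evaluating the integral gives Eq.~(\ref{eq:O2}).

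\section{Conclusions}

We have shown that the high-OAM ground state of a SOAMC condensate is governed by a one-dimensional potential for each vortex. The tension of a relative-phase kink pulls the vortex inward, while the circulating flow and the density gradient push it outward. Their balance gives the radius law (\ref{eq:law}), the belt profile (\ref{eq:profile}) and the thresholds (\ref{eq:crit}) and (\ref{eq:O2}). The results concern global minimizers, so they also exclude competing states with a different radial distribution of vorticity. Within the limit considered, this addresses the question raised in Ref.~\cite{PZ} of why other vortex configurations are absent at high OAM.

The analysis has three limitations. It is asymptotic, and we have not tested its accuracy at $m=5$. For a wall deep in the cloud and far from the bright ring, it fixes the coupling at given $R$ only up to a power of $L$, and we do not claim the prefactor $\pi^2/8$ there. It also does not resolve the arrangement of neighboring vortices. Our trial states are time-reversal symmetric, so the energy gained by the alternating order seen in Ref.~\cite{PZ} lies within the remainder of Eq.~(\ref{eq:main}).

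\appendix

\section{Energy of a single ring}\label{app:ring}

In Appendices~\ref{app:ring} and \ref{app:vort} we extend $I$ to the left by $\delta$. We reserve for the vortices the part of the energy density
\[
\varepsilon_*=\sum_{\psi=a,b}\left[|\partial_s\psi|^2+(|\partial_t\psi|-3L^2)_+^2+\frac\Gamma2(|\psi|^2-1)^2\right]\le\varepsilon ,
\]
and claim that on every circle in $I$
\begin{equation}\label{eq:ring}
\av\varepsilon\ge W(\hat\Lambda,\tilde n)+c(1+\hat\Lambda^{1/2})\Delta^2+(1-L^{-1})\av{\varepsilon_*}-CL^8/\Gamma .
\end{equation}

On a regular circle the phase $u=t+\theta_a-\theta_b$ has mean slope $q=1-n$. Let $q_1$ be $q$ truncated to $[-1,2]$. Let $p$, $h$ and $\nu$ belong to the lattice with coupling $\hat\Lambda$ and slope $q_1$, and put $P=p(u)-1$. Then $|P|\le3L^2$, and completing squares gives
\[
|\partial_ta|^2+|\partial_tb|^2=\left|\partial_ta-\frac{iPa}{2|a|^2}\right|^2+\left|\partial_tb+\frac{iPb}{2|b|^2}\right|^2+P(\partial_tu-1)-\frac{P^2}{4}\left(\frac1{|a|^2}+\frac1{|b|^2}\right).
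\]
The two squares dominate the angular terms of $\varepsilon_*$. The Raman term of $\varepsilon$ is at least $\hat\Lambda|a||b|(1-\cos u)$. Replacing the moduli by $1$ in this term and in the last term above costs at most $CL^4(|X_a|+|X_b|)$. Half of the interaction energy absorbs this cost, up to $CL^8/\Gamma$. What remains is
\[
P\,\partial_tu-P-\tfrac12P^2+\hat\Lambda(1-\cos u)=P\,\partial_tu+\tfrac12-h .
\]
Its mean is $\frac12-h+(\nu-1)q\ge W(\hat\Lambda,1-q_1)$, since $(\nu-1)(q-q_1)\ge0$. By Eqs.~(\ref{eq:W}) and (\ref{eq:nub}), the last quantity exceeds $W(\hat\Lambda,\tilde n)$ by at least $c(1+\hat\Lambda^{1/2})\Delta^2$. This proves Eq.~(\ref{eq:ring}) for regular circles. For unit moduli the same calculation confirms that the lattice minimizes the ring energy at given $q$. Hence $0\le\partial W/\partial\Lambda\le2$.

Next let $\Gamma_1=\frac12\min_I\Gamma$. Suppose that $|\psi|<1/2$ at some point of a radial or angular segment of length at least $\delta$. Then
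\begin{equation}\label{eq:dip}
\int_{\rm segment}\varepsilon_*\ge c\sqrt{\Gamma_1}.
\end{equation}
Indeed, if $|\psi|\le3/4$ throughout, the integral is at least $c\Gamma_1\delta$. Otherwise $|\psi|$ crosses the interval $[1/2,3/4]$. There $\varepsilon_*$ is at least $c\sqrt{\Gamma_1}$ times the modulus of the derivative of $|\psi|$, because $\sqrt{\Gamma_1}\gg L^2$. By Eq.~(\ref{eq:sizes}), an irregular circle therefore has $\av{\varepsilon_*}/L\gg L^2$. Since $W(\hat\Lambda,1)=1/2$, Eq.~(\ref{eq:ring}) holds for it too.

For an interior wall, $\Lambda\ge\pi^2/16$ on $R\le r\le R_\TF$. We repeat the argument with $\pi^2/16$ in place of $\hat\Lambda$, for which $W\ge1/2$ and $P=O(1)$. Irregular circles have $\av\varepsilon\ge c\sqrt\Gamma/m\ge1/2$ unless $\Gamma\le Cm^2$. Hence
\begin{equation}\label{eq:outer}
\av\varepsilon\ge\tfrac12-Cm^2/\Gamma\qquad(R\le r\le R_\TF).
\end{equation}
Since $\rho/\Gamma=8m^2/[(g-g_{ab})r^2]$, we have $\int_{r>R/3}\rho\,\Gamma^{-1}ds\le C\rho_Rm^4/\mu^2$. The error terms of Eqs.~(\ref{eq:ring}) and (\ref{eq:outer}) therefore integrate to $O(\rho_R)$.

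The tail $r>R_\TF$ is negligible, because Eq.~(\ref{eq:TF}) gives $\int\rho\,ds\le C\rho_Rm^2\mu^{-4/3}=o(\rho_R)$ there. For an edge wall the whole region $s>s_+$ has $\int\rho\,ds=o(\rho_RT)$. So for both kinds of wall, the region $s>s_+$ contributes at least $\frac12\int_{s_+}^\infty\rho\,ds-\mathcal R$ to the integral in Eq.~(\ref{eq:split}).

\section{Energy of the vortices}\label{app:vort}

We use the vortex-ball bound \cite{Sandier,Jerrard} in the following form (see Theorem 4.1 of Ref.~\cite{SS}). Let $\epsilon$ be small and $\epsilon^{1/5}\le l\le1$. Suppose that $|\psi|\ge1/2$ within the distance $l$ of the boundary of a square, and that $\psi$ has winding $M\ne0$ around it. If the integral below is at most $\epsilon^{-1/2}$, then
\begin{equation}\label{eq:ball}
\int\left[|\nabla\psi|^2+\epsilon^{-2}(|\psi|^2-1)^2\right]\ge2\pi|M|\left(\ln\frac{l}{|M|\epsilon}-C\right).
\end{equation}

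Choose $\delta\in[L^{-4}/2,L^{-4}]$ so that $4\pi m/\delta$ is an integer. Divide the $(s,t)$ cylinder into squares $Q$ of side $\delta$, shifted at random in both directions. Let $J$ be the integrand of Eq.~(\ref{eq:ball}) with $\epsilon^{-2}=\Gamma_1$, and note that $\ln\sqrt{\Gamma_1}\ge L-C\ln L$. Put
\[
Z_Q[J]=\int_QJ+\frac\delta L\int_{\partial Q}J .
\]
If $|\psi|\ge1/2$ on $\partial Q$, with winding $M$, then
\begin{equation}\label{eq:cell}
Z_Q[J]\ge2\pi|M|(L-C\ln L).
\end{equation}
For $|M|\ge L^3$ this follows from the boundary term, which is at least $cM^2/L$. For $0<|M|<L^3$ we may assume $Z_Q[J]\le2\pi L^4$. Extend $\psi$ to a collar of width $l=c\delta/L$, keeping it constant along rays from the center of $Q$. The boundary term bounds the energy of the collar, and Eq.~(\ref{eq:ball}) gives the claim.

The sum of $J$ over the two components is at most $(1+L^{-1})\varepsilon_*+CL^5$, and $L^5\delta^2\to0$. We add Eq.~(\ref{eq:cell}) over both components and over the squares with nonzero winding in the row $s_j<s<s_{j+1}$. This gives
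\[
\sum_{Q\ \text{in the row}}Z_Q[\varepsilon_*]\ge4\pi m\,(L-C\ln L)\,|\tilde n(s_{j+1})-\tilde n(s_j)| .
\]
If $|a|$ or $|b|$ drops below $1/2$ on a side of some square in the row, the inequality still holds, because by Eq.~(\ref{eq:dip}) its left side exceeds $4\pi mL$. We multiply by $\rho(s_{j+1})$, the smallest density in the row, then sum over the rows and average over the shifts:
\begin{equation}\label{eq:TV}
\int_I\rho\av{\varepsilon_*}\,ds\ge(L-C\ln L)\,\overline{\int_{(s_-,s_+)}\rho\,|dn^\tau|} .
\end{equation}
The remaining jump at $s_+$ costs at most $L\rho(s_+)\le2\rho_R$.

Since $\rho$ decreases, $W\ge0$ and $\partial W/\partial\Lambda\le2$, the average of the first term of $F[n^\tau]$ exceeds $\int_I\rho W(\hat\Lambda,\tilde n)\,ds$ by at most $2\delta\int_I\rho\,d\hat\Lambda\le C\rho_R$. Together with Appendix~\ref{app:ring}, this proves the lower bound in Eq.~(\ref{eq:bounds}) with $L-C\ln L$ in place of $L$ in the last term of $F$.

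To restore $L$, note that $W(\hat\Lambda,n)\ge W(\hat\Lambda,0)-\int_0^1(\gamma_y)_+dy$. The upper bound of Appendix~\ref{app:trial} and Eq.~(\ref{eq:crude}) then show that the right side of Eq.~(\ref{eq:TV}) is at most $C\rho_R(L+T)$. Replacing $L-C\ln L$ by $L$ changes it by a remainder $\mathcal R$.

\section{Trial states}\label{app:trial}

We prove the upper bound in Eq.~(\ref{eq:bounds}) with states of the form $b=a^*$. Outside the wall we use $a=e^{-it/2}$, for which $\varepsilon=1/2$. Far inside we use $a=1$, for which $\av\varepsilon=\Lambda$.

Two building blocks are needed. The first is a \emph{vortex cell}. Take a unit square whose boundary values have modulus one, bounded derivative and winding $\pm1$. Let $(\varrho,\vartheta)$ be polar coordinates about its center. At bounded cost we interpolate the phase to $\pm\vartheta$ on $\varrho=1/4$, and inside we set $a=\min\{1,\varrho e^L\}e^{\pm i\vartheta}$. As long as $\Lambda$ and $\Gamma e^{-2L}$ are bounded, the two components together have $\int\varepsilon\le4\pi L+C$ in the square.

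The second is a \emph{junction} between two ring states $e^{i\alpha_1}$ and $e^{i\alpha_2}$. Suppose that their phases have bounded derivatives and that $\alpha_2-\alpha_1=-n_{12}t/2+O(1)$, where $mn_{12}$ is an integer between $0$ and $m$. The function $\alpha_2-\alpha_1+2\pi\lfloor n_{12}t/4\pi\rfloor$ is bounded and periodic. It has $mn_{12}$ jumps, at least $4\pi$ apart. Across a strip of unit width we add this function to $\alpha_1$ with a coefficient that grows linearly from $0$ to $1$, and we place a vortex cell at each jump. The strip costs $\int\av\varepsilon\,ds\le Ln_{12}+C$.

There are three cases.

(a) \emph{$T$ is bounded.} We use one junction at $s=0$. By Eq.~(\ref{eq:left}), $\int\rho\av\varepsilon\,ds\le F[\Theta(s)]+C\rho_R$. By Eq.~(\ref{eq:conf}) this is at most $F_*+C\rho_R$.

(b) \emph{$T\to\infty$ and $\beta>0$.} Now $\kappa\to0$, and $\Lambda$ is bounded for bounded $x$. Fix a large $X$ and a fine partition of $[-X,0]$, or of $[-X,\kappa s_+]$ for an edge wall. Move each $x_y$ to the nearest partition point, and round the values of the resulting nondecreasing step function to multiples of $1/m$. The slope $v_y'$ is bounded on $[-X,1]$, and $v_y'\le C(1+|x|)e^{x/2}$ for $x<0$. For any $\eta>0$ we can therefore choose $X$ and the partition so that this step function has $F\le F_*+\eta\rho_RT$ for large $m$.

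On each interval of the partition we use the soliton lattice with the prescribed winding and with $\Lambda$ frozen. For $x<-X$ we use $a=1$. Freezing $\Lambda$ and the region $x<-X$ add at most $\eta\rho_RT$, if the partition is fine enough and $X$ is large enough. Junctions between the intervals reproduce the last term of $F$, up to a fixed number of errors $O(\rho_R)=o(\rho_RT)$. We let $m\to\infty$ and then $\eta\to0$.

(c) \emph{$\beta=0$.} Let $x_*$ minimize $v_y$, and put $s_*=\min\{x_*/\kappa,s_+\}$. A sine-Gordon kink has energy $8$. For any $\eta>0$ there is thus a smooth function $\chi$ that rises from $0$ to $4\pi$ on some interval $[-B,B]$, is constant outside it, and has $\int(\chi'^2/2+1-\cos\chi)\le16+4\eta$. Where $s<s_*$ and $\Lambda\ge B^2$ we take
\[
a=e^{i(u-t)/2},\qquad u=\chi(\sqrt\Lambda\,t)\ \ \text{for }|t|\le2\pi,\qquad u(t+4\pi)=u(t)+4\pi .
\]
Here $\partial_su$ is bounded, so $\av\varepsilon\le(4+\eta)\sqrt\Lambda/\pi+C_B$. This is to be compared with $W(\Lambda,0)\ge4\sqrt\Lambda/\pi-1/2$. The region extends over $O(\ln\nu_R)$ units of $x$, so by Eq.~(\ref{eq:left}) the constants contribute $O(\rho_R\kappa^{-1}\ln^2\nu_R)=o(\rho_RT)$. At $\Lambda=B^2$ we join to $a=1$ without vortices, and the inner region also costs $o(\rho_RT)$.

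At $s=s_*$ the state equals $e^{-it/2}$ except on $m$ intervals of length $2B/\sqrt\Lambda$. We attach a square of that side to each interval. After rescaling to unit size, the square has bounded coupling and can be filled with a vortex cell. The squares cost $\rho(s_*)(L+C_B)$ in total. Thus $\int\rho\av\varepsilon\,ds\le F_*+\rho_RT[C\eta+o(1)]$, and we let $\eta\to0$.

In all three cases the cores remove $O(m/g)$ atoms out of $N\simeq\pi\mu^2/\bar g$. We restore the norm by a factor $1+O(m/\mu^2)$. This changes $\int\rho\av\varepsilon\,ds$ by $O(\rho_R)$ and completes the proof of Eq.~(\ref{eq:bounds}).

\end{document}
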